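# A global de Sitter attractor for a scalar field, with a double exponential potential, interacting with inhomogeneous dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quintessence coupled to collisionless dark matter in the presence of radiation. The metric, the field and the matter may carry plane symmetric inhomogeneities of any amplitude. We prove that every expanding solution exists for all future time, is future geodesically complete, and approaches de Sitter space uniformly. This holds for every sign and strength of the coupling, and for a class of decreasing potentials with no upper bound on their steepness. For the double exponential potential we also obtain the late time law of the field, whose two leading terms depend on neither the coupling nor the initial data.

## 1 Introduction

Supernova observations show that the expansion of the universe is accelerating [1]. If a scalar field is responsible, it may exchange energy with dark matter, for instance by setting the mass of its particles [2,3]. A basic question about such a model is whether acceleration sets in whatever the initial state.

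Gupta, Kabir, Mukherjee and Lohiya [4] asked this for the potential $V_0\exp(e^{-\kappa\lambda\phi})$, which is motivated by moduli fields [5]. They treated flat FRW universes with radiation and coupled dust, and found a de Sitter critical point G. This point has a zero eigenvalue, and their conclusion that it attracts globally rests on linearization and sample trajectories.

The strongest rigorous results known to us are of three kinds. For homogeneous universes, Rendall [6] and, with coupling to matter, Bieli [7] extended Wald's no-hair theorem [8] to potentials with a positive lower bound. For small inhomogeneities and no coupling, Ringström [9] proved stability near a positive nondegenerate minimum. For large inhomogeneities, no-hair theorems with collisionless matter and a cosmological constant are due to Tchapnda and Rendall [10] in plane and hyperbolic symmetry, and to Andréasson and Ringström [11] in Gowdy symmetry. Large data global existence with an uncoupled scalar field was proved by Tegankong [12] and Radermacher [13]. Radermacher obtained de Sitter asymptotics for a constant potential and left non-constant potentials open.

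Here we prove global attraction for large plane symmetric inhomogeneities, with both a non-constant potential and a coupling to matter. The homogeneous proofs rely on a decreasing Hubble rate that bounds every energy density, and this is no longer available. We replace it by two estimates: a bound on the force that the matter exerts on the field, and a minimum principle for the point at which the field would turn around on the potential wall.

Section 2 gives the equations in dimensionless form. Section 3 proves the attractor theorem. Section 4 specializes to the double exponential potential, and section 5 concludes.

## 2 Dynamics of an inhomogeneous canonical scalar field

We set $\kappa^2=8\pi G=1$. The action is

$$
\int d^4x\sqrt{-g}\,\Big[\frac R2-\frac12\nabla_\alpha\phi\nabla^\alpha\phi-V(\phi)\Big]-\sum_{\rm particles}\int m(\phi)\,d\tau .
$$

There are finitely many species, with masses

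$$
m_i=m_{i0}\,e^{b_i\phi},\qquad m_{i0}\ge0,\qquad b_i=\sqrt{2/3}\,\beta_i\in\mathbb R .
$$

Radiation has $m_{i0}=0$, and uncoupled matter has $b_i=0$. We put $\bar b=\max|b_i|$, and omit $i$ when discussing one species.

A plane symmetric metric on the three-torus, in areal time, reads

$$
ds^2=H^{-2}\big(-dN^2+c^{-2}dr^2\big)+e^{2N}(d\xi_1^2+d\xi_2^2).
$$

The functions $H,c>0$ and $\phi$ depend on $N$ and on the periodic coordinate $r$. The function $H$ is the expansion rate of the symmetry planes.

Each species has a distribution function $f_i(N,r,v,\ell)\ge0$. Here $v$ is the physical momentum along $r$, $\ell\in\mathbb R^2$ is the conserved transverse momentum, and $f_i$ is invariant under rotations of $\ell$. Define

$$
\mu^2=m^2+e^{-2N}|\ell|^2,\qquad E^2=\mu^2+v^2,\qquad \nu=v/E,
$$

$$
(\rho_i,\,j_i,\,p_i,\,\sigma_i)=e^{-2N}\int(E^2,\,Ev,\,v^2,\,m_i^2)\,f_i\,\frac{dv\,d^2\ell}{E}.
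$$

A subscript $M$ denotes the sum over species. The transverse pressure is $q_M=\frac12(\rho_M-p_M-\sigma_M)\ge0$. Since $E\pm v\ge m^2/2E$, we have $\rho_M\pm j_M\ge\sigma_M/2$. The Klein–Gordon equation is $\Box\phi=V'+\Sigma$, where $\Sigma=\sum_i b_i\sigma_i$.

We now pass to dimensionless variables. A hat denotes division by $H^2$, and

$$
\partial=c\,\partial_r,\qquad D_\pm=\partial_N\pm\partial,\qquad P=\partial_N\phi,\qquad S=\partial\phi,\qquad X_\pm=P\pm S .
$$

The total density, longitudinal pressure and energy flux are

$$
\hat\rho=\tfrac12(P^2+S^2)+\hat V+\hat\rho_M,\qquad \hat p=\tfrac12(P^2+S^2)-\hat V+\hat p_M,\qquad \hat\jmath=-PS+\hat\jmath_M .
$$

We also set

$$
W=\tfrac12(\hat\rho-\hat p)\ge\hat V,\qquad s=-(V'+\Sigma)/H^2 .
$$

The Einstein equations (eqs. (1.3)–(1.5) of [10], with $t=e^N$), the Klein–Gordon equation and the Vlasov equation become

$$
\partial_N\phi=P,\qquad \partial_N\ln H^2=-3-\hat p,\qquad \partial_N\ln c=2-W, \tag{2.1}
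$$

$$
D_\mp X_\pm=(1-W)X_\pm-X_\mp+s, \tag{2.2}
$$

$$
\mathcal Lf\equiv(\partial_N+\nu\,\partial+K\partial_v)f=0,\qquad K=-\tfrac12(\hat\rho-1)v+\tfrac12\hat\jmath E-\frac{bm^2S}{E}, \tag{2.3}
$$

subject to the constraints

$$
\partial\phi=S,\qquad \partial\ln H^2=\hat\jmath . \tag{2.4}
$$

The expansion rate along $r$ is $H_\parallel=\frac12(\hat\rho-1)H$. The reflection $(r,v)\to(-r,-v)$ preserves the system and exchanges the labels $\pm$. Eq. (2.2) is equivalent to

$$
\partial_NP-\partial S=s-WP,\qquad \partial_NS-\partial P=(2-W)S, \tag{2.5}
$$

and (2.1) gives $[\partial_N,\partial]=(2-W)\partial$.

The constraints propagate. First, $\partial_N(\partial\phi-S)=(2-W)(\partial\phi-S)$. Given $\partial\phi=S$, the moments of (2.3) are

$$
\begin{aligned}
\partial_N\rho_M+\partial j_M&=-2(\rho_M+q_M)-\tfrac12(\hat\rho-1)(\rho_M+p_M)+\hat\jmath\,j_M+\Sigma P,\\
\partial_Nj_M+\partial p_M&=-(\hat\rho+1)j_M+\tfrac12\hat\jmath\,(\rho_M+p_M)-\Sigma S .
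\end{aligned} \tag{2.6}
$$

Together with (2.5), these show that $\mathcal C=\partial\ln H^2-\hat\jmath$ obeys $\partial_N\mathcal C=[2-2W+\frac12(\hat\rho_M+\hat p_M)]\mathcal C$. The remaining, transverse Einstein equation follows from the Bianchi identity. For FRW dust, (2.6) reduces to $\dot\rho_m+3H\rho_m=\sqrt{2/3}\,\beta\dot\phi\rho_m$, which is the interaction of [4].

Write

$$
\operatorname{div}(\alpha_0,\alpha_1)=c\,[\partial_N(\alpha_0/c)+\partial_r\alpha_1]=\partial_N\alpha_0+(W-2)\alpha_0+\partial\alpha_1 .
$$

Eqs. (2.1) and (2.4)–(2.6) give the balance laws

$$
\operatorname{div}(P,-S)=s-2P,\qquad \operatorname{div}(1+\hat\rho,\hat\jmath)=S^2-P^2+2\hat V-2-2\hat q_M . \tag{2.7}
$$

Since $p_M\ge0$ and $\rho_M+p_M\ge2|j_M|$, we also have

$$
\partial_NH^2\le V-3H^2,\qquad D_\pm\ln H^2=-3-\hat p\pm\hat\jmath\le W-3-\tfrac12X_\pm^2 . \tag{2.8}
$$

Data at $N=0$ are called *admissible* if they are smooth and periodic, satisfy (2.4), and have $H,c>0$ and compactly supported $f_i$. For massless species the support must avoid $E=0$.

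There is no size restriction. The field, its proper time derivative and the $f_i$ can be prescribed freely as functions of proper length $L$, provided $\oint j\,dL=0$. Any positive solution of $dH/dL=j/2$ then completes the data.

The system (2.1)–(2.3) consists of transport equations whose coefficients are smooth functions of the undifferentiated unknowns and their moments. The usual iteration along characteristics (cf. [14]) is bounded in $C^1$ and contracts in $C^0$ for a short time, so there is a unique smooth local solution. Higher derivatives obey linear equations. The solution therefore continues as long as $\phi,\ln H,\ln c,X_\pm,f_i$ are bounded in $C^1$, and $E$ and $1/E$ are bounded on the supports.

## 3 Case of a decreasing potential with a positive limit

Let $V$ be smooth, with

$$
V'<0,\qquad \limsup_{\phi\to-\infty}V'<0,\qquad V\to V_0>0\ \text{ and }\ V'\to0\ \text{ as }\phi\to+\infty . \tag{3.1}
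$$

Every smooth, strictly decreasing, convex potential with a positive infimum qualifies, however fast it grows.

**Theorem 1.** *Assume (3.1). For any couplings $\beta_i$ and any admissible data, the solution exists for all $N\ge0$ and is future causally geodesically complete. As $N\to\infty$, uniformly in $r$,*

$$
\phi\to+\infty,\qquad P,S\to0,\qquad H,H_\parallel\to\sqrt{V_0/3},\qquad \rho_M=O(e^{-(2-\epsilon)N})
$$

*for every $\epsilon>0$. In the orthonormal frame of the coordinates, the Riemann tensor converges uniformly to that of de Sitter space.*

We prove this in nine steps. Constants $C$ may depend on the model and the data, but not on $N$ or $r$.

We use the following standard fact throughout. The maximum or minimum of finitely many $C^1$ functions over a compact set is locally Lipschitz in $N$. For almost every $N$, its derivative equals $\partial_N$ of the extremizing function at any extremizing point. At an extremum over $r$, we may replace $\partial_N$ by $D_\pm$.

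### a) Light travels a bounded coordinate distance

Along an integral curve of $D_\pm$, let $I=\int_0^NW\,dN$. By (2.8), $H^2\le Ce^{I-3N}$. Since $W\ge V_0/H^2$, this gives $de^I/dN\ge e^{3N}/C$, and hence $e^I\ge e^{3N}/C$.

Unwrap $r$ to the real line, and let $r_\pm(N,r)$ be the starting point of the $D_\pm$ curve through $(N,r)$. Then $D_\pm r_\pm=0$ and $D_\pm\partial r_\pm=(2-W)\partial r_\pm$. Thus

$$
|\partial_Nr_\pm|=|\partial r_\pm|\le Ce^{2N-I}\le Ce^{-N},
$$

so $|r_\pm-r|\le C$. Every past light cone therefore covers a bounded number of periods in $r$.

### b) The force exerted by the matter

We claim that

$$
\sigma_i\le Cm_i^2 . \tag{3.2}
$$

Let $\mathcal E=\oint(1+\hat\rho)\,dr/c$, a variant of the energy used in [10,15]. By (2.7), $d\mathcal E/dN\le2\mathcal E$. Integrating the first law in (2.7), with $V'<0$ and $|\Sigma|\le\bar b\rho_M$, we obtain

$$
\mathcal E\le Ce^{2N},\qquad \int_0^N\!\!\oint\Big(1+\hat\rho+\frac{|V'|}{H^2}\Big)\frac{dr}{c}\,dN\le Ce^{2N}. \tag{3.3}
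$$

Consider a particle with $\mu>0$. Define its rapidity by $v=\mu\sinh\chi$, and put $\Lambda=\ln\mu$ at its fixed value of $\ell$. Eq. (2.3) gives

$$
\frac{d\chi}{dN}=\alpha_1-\nu\alpha_0,\qquad \alpha_0=\tfrac12(\hat\rho-1)+\partial_N\Lambda,\qquad \alpha_1=\tfrac12\hat\jmath-\partial\Lambda .
$$

Regarded as a function of $(\phi,N)$, $\Lambda$ has partial derivatives $\Lambda_\phi=bm^2/\mu^2$ and $\Lambda_N=m^2/\mu^2-1$. These and the second derivatives are bounded independently of $\ell$. Moreover,

$$
\operatorname{div}(\partial_N\Lambda,-\partial\Lambda)=\Lambda_\phi(s-2P)+\Lambda_N(W-2)+\Lambda_{\phi\phi}(P^2-S^2)+2\Lambda_{\phi N}P+\Lambda_{NN}.
$$

With (2.7), this gives $|\operatorname{div}\alpha|\le C(1+\hat\rho+|V'|/H^2)$.

Apply Stokes' theorem to the triangle bounded by the initial slice, the world line, and the $D_+$ ray that meets the world line at time $N$:

$$
\chi(N)-\chi(0)=\int_{\rm base}\alpha_0\,\frac{dr}c+\iint\operatorname{div}\alpha\,\frac{dr}{c}\,dN-\int_{\rm ray}(\alpha_0-\alpha_1)\,dN .
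$$

By step a) and (3.3), the first two terms are at most $Ce^{2N}$. On the ray,

$$
\alpha_0-\alpha_1=\tfrac12(\hat\rho-\hat\jmath-1)+D_+\Lambda\ge\tfrac14X_+^2-\bar b|X_+|-\tfrac32\ge-\bar b^2-\tfrac32 .
$$

Reflection gives the opposite bound, so

$$
|\chi(N)-\chi(0)|\le Ce^{2N}. \tag{3.4}
$$

For a massive species, $\chi(0)$, $\ell$ and $f$ are bounded on the support, and $\sigma=m^2e^{-2N}\int f\,d\chi\,d^2\ell$. The factor $e^{-2N}$ cancels the growth in (3.4), which proves (3.2). For a massless species $\sigma=0$.

### c) Global existence

Suppose the solution exists on a finite interval $[0,N_*)$. In this step only, bounds may depend on $N_*$.

By (2.1), $c$ is bounded above. Hence $\mathcal E$ controls the $L^1(dr)$ norms of the $N$ and $r$ derivatives of $\phi$ and $\ln H$. The means and oscillations of these two functions are thus bounded, and so are the functions themselves.

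By (3.4), $\ln[E(N)/E(0)]$ is uniformly bounded along particle paths. This extends by continuity to massless particles with $\ell=0$. The matter moments, $W$, $s$ and $\ln c$ are therefore bounded. Gronwall's inequality applied to (2.2) then bounds $X_\pm$.

For the derivatives we adapt a device from [14]. Set

$$
J=\tfrac12E\hat\rho+\Lambda_\phi(EP-vS),
$$

with $\Lambda_\phi=0$ for massless species. Up to terms already bounded on the support,

$$
\partial K+\mathcal LJ=\tfrac12E(\partial_N\hat\rho+\partial\hat\jmath)+\Lambda_\phi\big[E(\partial_NP-\partial S)-v(\partial_NS-\partial P)\big].
$$

This is bounded by (2.5) and (2.7). Now $g=\partial f-J\partial_vf$ and $\partial_vf$ satisfy

$$
\begin{aligned}
\mathcal L\,\partial_vf&=-(\partial_v\nu)\,\partial f-(\partial_vK)\,\partial_vf,\\
\mathcal Lg&=(2-W-\partial\nu)\,\partial f-(\partial K+\mathcal LJ)\,\partial_vf-J\,\mathcal L\,\partial_vf .
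\end{aligned}
$$

This is a linear system with bounded coefficients, so $\partial f$ and $\partial_vf$ are bounded. Consequently $\partial W$ and $\partial s$ are bounded. Differentiating (2.1)–(2.3) then bounds $\partial\ln c$, $\partial X_\pm$ and $\partial_\ell f$. The solution extends beyond $N_*$, and is therefore global.

### d) A minimum principle for the turning point

Fix $\eta>0$. For $a\ge0$ define $\Psi(\phi,a)=\Phi(0)$, where

$$
\frac{d\Phi}{dt}=\frac{t}{\eta t+\frac12|V'(\Phi)|},\qquad \Phi(a)=\phi .
$$

This is where a particle in the potential $V/2$, with friction $\eta$, stops when it is sent uphill from $\phi$ with speed $a$. The right side is smooth and lies in $[0,1/\eta]$. Hence $\Psi$ is well defined and smooth, with $\Psi_\phi>0$. Since $\Psi$ is constant along solution curves, there is a smooth $\omega(\phi,a)>0$ such that

$$
\Psi_\phi=(\eta a+\tfrac12|V'|)\,\omega,\qquad \Psi_a=-a\,\omega .
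$$

Integrating $d\Phi/dt\le1/\eta$ and $|V'|\,d\Phi/dt\le2t$ gives

$$
\phi-a/\eta\le\Psi\le\phi,\qquad V(\Psi)\le V(\phi)+a^2 . \tag{3.5}
$$

For $\epsilon\ge0$ let

$$
\psi_\epsilon(N)=\min_{r,\pm}\Psi\big(\phi,\ \max\{0,\epsilon-HX_\pm\}\big)\le\min_r\phi .
$$

The functions being minimized are $C^1$, because $\Psi_a(\phi,0)=0$. As $\Psi$ decreases in $a$, the minimum is attained with the smaller of $X_\pm$. After a reflection we may take this to be $X_+$. At the minimizing point write $X=X_-$ and $a=\max\{0,\epsilon-HX_+\}$. Then

$$
HX\ge\epsilon-a . \tag{3.6}
$$

Eqs. (2.2) and (2.8) give

$$
D_-(HX_+)=-kHX_+-HX+\frac{|V'|-\Sigma}{H},
$$

where

$$
k=\tfrac12(1+\hat\rho+\hat\jmath)\ge\frac12+\frac{V}{2H^2}+\frac{X^2}4+\frac{\sigma_M}{4H^2}.
$$

Therefore

$$
\frac1\omega\frac{d\psi_\epsilon}{dN}=\frac{|V'|}2\Big(X+\frac aH\Big)+\frac aH\Big(\frac{|V'|}2-\Sigma\Big)+ka(a-\epsilon)+(\eta-H)aX .
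$$

Suppose now that

$$
H\le\eta,\qquad V(\psi_\epsilon)\ge\tfrac52\eta^2 . \tag{3.7}
$$

Then

$$
\Big(\frac12+\frac V{2H^2}+\frac{X^2}4\Big)a^2+(\eta-H)aX\ge\frac{a^2}{10}.
$$

This is clear for $X\ge0$. For $X<0$, (3.6) gives $a\ge H|X|$. By (3.5), the left side is then at least

$$
\tfrac12a^2+\tfrac14(2V+a^2)X^2-\eta a|X|\ \ge\ \tfrac12a^2+\tfrac58\eta^2X^2-\eta a|X|\ \ge\ \tfrac1{10}a^2 .
$$

Using (3.6) once more, we conclude that under (3.7)

$$
\frac1\omega\frac{d\psi_\epsilon}{dN}\ge\frac{\epsilon|V'|}{2\eta}+\frac{a^2}{10}-k\epsilon a+\frac aH\Big[\frac{|V'|}2-\Sigma+\frac{\sigma_Ma}{4H}\Big]. \tag{3.8}
$$

### e) The field cannot climb the wall indefinitely

By (3.2), $\Sigma\le C\sum_{b_i>0}m_i^2$, which tends to zero as $\phi\to-\infty$. So there is a $\phi_1$ such that $\Sigma\le|V'|/2$ wherever $\phi\le\phi_1$.

Define $\phi_*$ by $V(\phi_*)=\frac52\eta^2$. As $\eta\to\infty$ we have $\phi_*\to-\infty$, while $\psi_0(0)$ stays bounded by (3.5). Choose $\eta$ so large that

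$$
\phi_*\le\phi_1-4\bar b,\qquad \psi_0(0)\ge\phi_*,\qquad H(0,\cdot)<\eta .
$$

Work on the maximal interval on which $H<\eta$. Whenever $\psi_0<\phi_*$, condition (3.7) holds, and the square bracket in (3.8) is non-negative. Indeed, if $a\ge4\bar b\eta$, then $\sigma_Ma/4H\ge\Sigma$. If $a<4\bar b\eta$, then $\phi\le\phi_1$ by (3.5).

Thus $\psi_0$ cannot fall below $\phi_*$, and $V\le\frac52\eta^2$ on the interval. By (2.8), $H^2\le\max\{\max_rH^2(0,r),\frac56\eta^2\}<\eta^2$ there. The interval is therefore $[0,\infty)$, and

$$
\phi\ge\phi_*,\qquad H\le C . \tag{3.9}
$$

### f) The derivatives of the field are bounded

By (3.9), $|V'|\le CV$. Also $|\Sigma|\le\bar b(\rho_M-p_M)$. Hence $|s|\le C_1W$ for some constant $C_1$. Put

$$
Y=(H^2+V_0/8)^{1/2}|X_+|,\qquad \theta=\frac{H^2}{2(H^2+V_0/8)}<\frac12 .
$$

Since $W\ge V_0/H^2$, we have $1/(2\theta)\le1+W/8$ and $1-3\theta\le-\frac12+\frac3{16}W$. Wherever $|X_+|\ge\max\{2,4C_1\}$, eqs. (2.2) and (2.8) give

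$$
\begin{aligned}
D_-\ln Y&\le1-W+\theta\big(W-3-\tfrac12X_-^2\big)+\frac{|X_-|+C_1W}{|X_+|}\\
&\le1-3\theta-\frac W2+\frac1{2\theta X_+^2}+\frac W4\ \le\ -\frac14-\frac W{32}.
\end{aligned}
$$

The weight in $Y$ lies between two positive constants, so $X_+$ is uniformly bounded. With reflection,

$$
|X_\pm|\le C_2 . \tag{3.10}
$$

### g) The matter is diluted

We first exclude exponential growth of the masses. Fix $\epsilon\in(0,1)$. For $R$ large enough,

$$
W\ge2\quad\text{and}\quad s\le\epsilon W/2\qquad\text{wherever }\phi\ge R . \tag{3.11}
$$

The second bound holds because $|V'|-\Sigma\le|V'|+C\sum_{b_i<0}m_i^2\to0$ as $\phi\to+\infty$.

For the first, let $\phi(N,r)\ge R>\max_r\phi(0,r)+C_2T$. By (3.10), $N>T$ and $\phi\ge R-C_2T$ on $[N-T,N]\times\{r\}$. Then (2.8) gives

$$
H^2(N,r)\le Ce^{-3T}+\tfrac13V(R-C_2T).
$$

This is at most $V_0/2$ if we choose first $T$ and then $R$ large.

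Now let $Z(N)=\max_r\max\{\phi+\epsilon,\ \phi+X_+,\ \phi+X_-\}$, and suppose $Z\ge R+C_2+1$. Then (3.11) holds at the maximum. If $\phi+\epsilon$ attains it, then $dZ/dN=P\le\epsilon$. If $\phi+X_\pm$ attains it, then $X_\pm\ge\epsilon$ and

$$
dZ/dN=D_\mp(\phi+X_\pm)=(1-W)X_\pm+s\le0 .
$$

Hence

$$
\phi\le\epsilon N+C_\epsilon\qquad\text{for every }\epsilon>0 . \tag{3.12}
$$

Together with (3.9), this gives $\mu\le\bar\mu\equiv C_\delta e^{\delta N}$ on all the supports, for any $\delta\in(0,\frac14]$.

Following [10,14], let $\Pi(N)$ be the largest $|v|$ on the supports. Then

$$
|j|\le CH^2+Ce^{-2N}\Pi^2,\qquad \rho_M\le Ce^{-2N}\Pi(\Pi+\bar\mu). \tag{3.13}
$$

By reflection, take $v=\Pi$ at the maximum. Write

$$
K=\tfrac12v-\tfrac12(\hat\rho-\hat\jmath)v+\tfrac12\hat\jmath\,(E-v)-bm^2S/E,
$$

and use $\rho-j\ge V_0$ and $E-v\le\bar\mu^2/2v$. Whenever $\Pi\ge\bar\mu$, we find

$$
\frac{d\Pi}{dN}\le\frac\Pi2-\frac{\Pi}{2H^2}\big(V_0-Ce^{-2N}\bar\mu^2\big)+C\bar\mu . \tag{3.14}
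$$

The expression in parentheses is eventually positive. So $\Pi\le Ce^{N/2}$ and $\rho_M\le Ce^{-N}$.

At late times, (2.1) and (3.10) now give $\partial_NH^2\ge V_0/2-CH^2$. Thus $H$ has a positive lower bound, and the coefficient $k$ in (3.8) is bounded.

### h) The field runs to infinity everywhere

Suppose that $\phi_\infty=\liminf_{N\to\infty}\min_r\phi$ is finite. Choose a new $\eta$, and a number $\phi_2>\phi_\infty$, such that

$$
\tfrac52\eta^2\le V(\phi_2)<V(\phi_\infty)<3\eta^2 .
$$

By (2.8), $H\le\eta$ at late times. So (3.7) holds whenever $\psi_\epsilon\le\phi_2$.

At such times, (3.5), (3.9) and (3.10) confine the minimizing pair $(\phi,a)$ to a compact set independent of $\epsilon\le1$. On this set $\omega$ and $|V'|$ have positive lower bounds. Since $\Sigma\to0$ uniformly, the square bracket in (3.8) is eventually non-negative. Also $a^2/10-k\epsilon a\ge-\frac52k^2\epsilon^2$. Therefore

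$$
\omega^{-1}\,d\psi_\epsilon/dN\ge\epsilon/C-C\epsilon^2 .
$$

Fix $\epsilon>0$ small. At late times $\psi_\epsilon$ increases at a rate bounded away from zero whenever $\psi_\epsilon\le\phi_2$. It follows that eventually $\min_r\phi\ge\psi_\epsilon\ge\phi_2>\phi_\infty$, a contradiction. Hence $\phi\to+\infty$ uniformly.

### i) Approach to de Sitter space

Suppose that two functions $F_\pm$ obey $D_\mp F_\pm=A_\pm F_\pm-F_\mp+B_\pm$ with $A_\pm\le-3/2$. Then $\bar F=\max_{r,\pm}|F_\pm|$ satisfies

$$
d\bar F/dN\le-\tfrac12\bar F+\max_{r,\pm}|B_\pm| . \tag{3.15}
$$

By step h), $V\to V_0$ and $s\to0$. By (2.8), $W\ge5/2$ at late times. Applying (3.15) to (2.2) gives $X_\pm\to0$. Then $\partial_NH^2=V_0-3H^2+o(1)$, so

$$
H^2\to V_0/3,\qquad \hat\rho\to3,\qquad \hat\jmath\to0,\qquad H_\parallel/H\to1 .
$$

At late times (3.14) becomes $d\Pi/dN\le-\Pi/2+C\bar\mu$. Hence $\Pi\le C\bar\mu$, and (3.13) gives $\rho_M\le Ce^{-(2-2\delta)N}$.

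The Riemann tensor has five independent frame components. One is $R_{2323}=H^2$. The other four are linear combinations of $H^2$ and the components of the total stress tensor. All five therefore converge to their de Sitter values.

Finally, a causal geodesic is a characteristic of (2.3) with $b=0$ and constant $m\ge0$. Along it,

$$
E\frac{dE}{dN}=-\tfrac12(\hat\rho-1)v^2-e^{-2N}|\ell|^2+\tfrac12\hat\jmath Ev .
$$

The right side is $O(E^2)$ at all times, and is at most $m^2/2-E^2/4$ at late times. So the geodesic reaches every $N$, and $E$ is bounded. Its affine length $\int dN/(HE)$ is infinite. This proves Theorem 1. ∎

The condition $V'<0$ cannot be dropped. Any critical point of a positive potential carries a solution with constant $\phi$. Among positive potentials with the end behaviour in (3.1), the conclusion of Theorem 1 thus holds for all data if and only if $V$ has no critical point.

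## 4 Case of double exponential potential

We now take

$$
V=V_0\exp(e^{-\lambda\phi}),\qquad z\equiv-V'/V=\lambda e^{-\lambda\phi},
$$

with $V_0,\lambda>0$. Negative $\lambda$ is covered by reversing the signs of $\phi$ and the $\beta_i$. This potential satisfies (3.1).

The other variables of [4] are $x=P/\sqrt6$, $y=(\hat V/3)^{1/2}$ and $u=(\hat\rho_{\rm rad}/3)^{1/2}$. Theorem 1 says that $(x,y,u,z)$ tends to $\mathrm G=(0,1,0,0)$ uniformly in space. The rate can also be found.

**Theorem 2.** *For any couplings and any admissible data there is a continuous periodic function $n(r)$ such that, uniformly in $r$,*

$$
e^{\lambda\phi}=\lambda^2\Big[N+\frac13\ln N+n(r)\Big]+O\Big(\frac{\ln N}{N}\Big). \tag{4.1}
$$

*Moreover,*

$$
z\sim\frac1{\lambda N},\qquad x\sim\frac1{\sqrt6\,\lambda N},\qquad \gamma_\phi\equiv\frac{\rho_\phi+p_\phi}{\rho_\phi}\sim\frac1{3\lambda^2N^2}.
$$

*Proof.* Put $F_\pm=X_\pm/z-1$. By (3.12), $1/z$ grows more slowly than any exponential. Eq. (2.2) and the decay of the matter then give

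$$
D_\mp F_\pm=(1-W+\lambda X_\mp)F_\pm-F_\mp+\lambda X_\mp+O(e^{-N}). \tag{4.2}
$$

We also have

$$
\partial_N(1/z)=\lambda\big[1+\tfrac12(F_++F_-)\big]. \tag{4.3}
$$

By (3.15), $F_\pm\to0$. Eq. (4.3) then gives $z\sim1/(\lambda N)$, so $X_\pm=O(1/N)$.

A second use of (3.15) gives $F_\pm=O(1/N)$. Hence $1/z=\lambda N+O(\ln N)$ and

$$
\lambda X_\pm=N^{-1}+O(N^{-2}\ln N).
$$

Since $V=V_0e^{z/\lambda}=V_0+O(1/N)$, eq. (2.1) gives $H^2=V_0/3+O(1/N)$ and $W=3+O(1/N)$.

It follows that $F_\pm-1/(3N)$ satisfy the linear system (4.2) with forcing $O(N^{-2}\ln N)$. A third use of (3.15) yields

$$
F_\pm=\frac1{3N}+O(N^{-2}\ln N).
$$

The remainder is integrable, so (4.3) and $e^{\lambda\phi}=\lambda/z$ give (4.1). The last two claims follow from $P\sim z$, $S=o(z)$ and $\gamma_\phi=(P^2+S^2)/(3+o(1))$. ∎

The leading term of (4.1) is the slow-roll law, studied for homogeneous models in [6]. Here it holds at every point of a strongly inhomogeneous universe. The slow $1/N$ approach reflects the zero eigenvalue at G.

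The same conclusions hold for the FRW fluid system of [4], on its whole physical phase space $y,z>0$, $\Omega_m\ge0$. There (2.1) and (2.2) hold with $S=j=0$ and $\sigma_M=\rho_m$. The Friedmann equations give

$$
3H^2\ge V\ge V_0,\qquad P^2\le6,\qquad d\ln H^2/dN\le-P^2 .
$$

So the solution is global, (3.9) and (3.10) hold, and $\int P^2dN<\infty$. The last fact gives $\phi=O(\sqrt N)$. Both $\rho_m\propto e^{b\phi-3N}$ and $\rho_{\rm rad}\propto e^{-4N}$ are then $O(e^{-2N})$. Steps h) and i) and the proof of Theorem 2 now apply, with no need for the estimate on $\Pi$. In this homogeneous case, convergence to de Sitter space also follows from Bieli's results [7].

## 5 Conclusion and outlook

The de Sitter point of the double exponential model attracts all admissible plane symmetric data. Neither large gradients, nor dense sheets of dark matter, nor a strong coupling that pushes the field up the wall can prevent this. At late times the coupling and the initial state enter (4.1) only through the bounded shift $n(r)$ and the remainder. Since $\rho_M/H^2\to0$ uniformly, such inhomogeneities cannot sustain a scaling regime that would resolve the coincidence problem.

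The result has three limitations. Plane symmetry excludes gravitational waves, which are allowed for a constant potential in [11,13]. The inhomogeneous matter must have a bounded phase space density, which excludes exactly cold dust. Convergence is proved for the curvature, but not for its derivatives. A natural next step is Gowdy symmetry, where one would also have to control the blueshift of transverse momenta by gravitational waves in step g).
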